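\documentclass[a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Sch{{\mathcal S}}
\newcommand\Err{{\mathcal E}}
\newcommand\NL{{\mathcal N}}
\newcommand\MM{{\mathcal M}}
\newcommand\BB{{\mathcal B}}
\newcommand\jx{\langle x\rangle}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Smooth blowup on a closed set]{Smooth ancient solutions blowing up on an arbitrary closed set for a Schr\"odinger equation with nonlinear source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35B44, 35B40}
\keywords{Nonlinear Schr\"odinger equation, blow-up set, supercritical powers, ancient solutions}

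\begin{abstract}
We study the equation $\partial_t u=i\Delta u+\lambda|u|^\alpha u$ on $\R^N$, where $\Re\lambda>0$. For every $N\ge1$, every $\alpha>0$ and every nonempty closed set $K\subset\R^N$, we construct a $C^\infty$ solution on $(-\infty,0)\times\R^N$ that blows up at $t=0$, at the ODE rate, at each point of $K$, and remains smooth at all other points. If $K$ is compact, the solution takes values in the Schwartz space. If moreover $\alpha\le 2/N$, it tends to $0$ in every Sobolev space as $t\to-\infty$. Blowup on a prescribed compact set was known, on a short time interval, for $H^1$-subcritical powers (Cazenave, Han and Martel) and for $H^2$-subcritical powers (Liu and Zhang). The proof combines the pseudo-conformal transformation, an ansatz of infinite order, and weighted estimates which keep the solution away from $0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the blow-up sets of solutions of
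\begin{equation}\label{NLS}
\partial_t u=i\Delta u+\lambda|u|^\alpha u
\end{equation}
on $\R^N$, where $N\ge1$, $\alpha>0$ and $\Re\lambda>0$. After multiplying $u$ by a positive constant, we have
\begin{equation}\label{lambda}
\lambda=1+i\mu,\qquad \mu\in\R .
\end{equation}

For $\alpha<2/N$, Cazenave, Correia, Dickstein and Weissler~\cite{CCDW} showed that no nontrivial solution is global and bounded in $H^1$. Cazenave, Martel and Zhao~\cite{CMZ} constructed $H^1$ solutions that blow up in finite time when $\lambda=1$, $\alpha\ge2$ and $(N-2)\alpha\le4$. Kawakami and Machihara~\cite{KM} treated $\alpha>1$ under a restriction on $\mu$, and their solutions exist for all negative times. Cazenave, Han and Martel~\cite{CHM} then proved that, for any $\mu$ and $(N-2)\alpha<4$, every nonempty compact set is the blow-up set of an $H^1$ solution defined on some interval $(-T,0)$. They suggested that $H^2$ solutions might be obtained for $(N-4)\alpha<4$, and this was carried out by Liu and Zhang~\cite{LZ}. To our knowledge, this is the largest range of powers treated so far.

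Here we remove all conditions on the power, and we allow $K$ to be unbounded. In addition, the solutions are $C^\infty$ and exist for all negative times.

\begin{thm}\label{main}
Let $N\ge1$, $\alpha>0$, let $\lambda$ be as in~\eqref{lambda}, and let $K\subset\R^N$ be nonempty and closed. Equation~\eqref{NLS} has a nowhere vanishing solution $u\in C^\infty((-\infty,0)\times\R^N)$, bounded on $(-\infty,t]\times\R^N$ for each $t<0$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item As $t\uparrow0$,
\begin{equation}\label{rate}
(-\alpha t)^{\frac1\alpha}\|u(t)\|_{L^\infty}=1+O(|t|^{\frac12}),\qquad
(-\alpha t)^{\frac1\alpha}|u(t,x_0)|\to1\quad\text{for all }x_0\in K .
\end{equation}
Moreover, $\|u(t)\|_{L^p(|x-x_0|<r)}=|t|^{-\frac1\alpha+o(1)}$ for all $x_0\in K$, $r>0$ and $1\le p\le\infty$.
\item $u$ extends to a $C^\infty$ function on $((-\infty,0]\times\R^N)\setminus(\{0\}\times K)$.
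\end{enumerate}
If $K$ is compact, then in addition $u\in C((-\infty,0),\Sch(\R^N))$, and the following hold for every integer $m\ge0$.
\begin{enumerate}[{\rm (i)}]
\setcounter{enumi}{2}
\item $\|\nabla u(t)\|_{L^2(U)}\to\infty$ as $t\uparrow0$, for every open set $U\supset K$.
\item $\sup_{t<0}\|u(t)\|_{H^m(\Omega)}<\infty$ for every open set $\Omega$ with $\overline\Omega\cap K=\emptyset$.
\item If $\alpha\le2/N$, then $\|u(t)\|_{H^m(\R^N)}\to0$ as $t\to-\infty$.
\end{enumerate}
\end{thm}

\begin{rem}\label{comments}
We add a few observations on the statement.
\begin{enumerate}[{\rm (i)}]
\item For compact $K$, the conclusions of~\cite[Theorem~1.1]{CHM} are contained in (i), (iii) and (iv). The powers not covered by~\cite{CHM,LZ} are $\alpha\ge 4/(N-4)$, $N\ge5$. The regularity, the time interval and the pointwise asymptotics improve on these papers in every dimension.

\item The points near which a solution is unbounded as $t\uparrow0$ always form a closed set. Hence the theorem characterizes the nonempty blow-up sets of smooth solutions of~\eqref{NLS}: they are exactly the nonempty closed sets. When $K$ is unbounded, our solution has infinite mass; see Remark~\ref{final}.

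\item The solution is described for all $t<0$ and $x\in\R^N$. With $\ell=1+|t|/T$,
\[
u(t,x)=\ell^{-\frac N2}e^{-i\frac{|x|^2}{4T\ell}}\Bigl(A\Bigl(\frac x\ell\Bigr)+\alpha T\int_1^\ell z^{-\frac{N\alpha}2}dz\Bigr)^{-\frac\lambda\alpha}(1+\omega),
\]
where $T>0$ is small, $A\ge0$ is the function~\eqref{defA}, whose zero set is $K$, and $|\omega|\le \min\{\frac12,C|t|^{1/2}\}$.

\item By (v), if $\alpha\le2/N$ then there are Schwartz initial values, arbitrarily small in $H^m$, that lead to finite-time blowup on any given compact set. A small-data blow-up result in dimension one is due to Kita; see the introduction of~\cite{KM}.
\end{enumerate}
\end{rem}

As in~\cite{CMZ,CHM}, we start from an explicit solution of the ODE, we correct it by ODE arguments (a method that originates in~\cite{CMZw}), and we solve for the remainder from the blow-up time. The obstacle to estimates of high order is that $|u|^\alpha u$ is not smooth at $u=0$. Following an idea of Cazenave and Naumkin~\cite{CN}, we work with solutions that never vanish, and we reach infinite times through the pseudo-conformal transformation. The idea of letting high derivatives grow, while controlling the low ones by the dissipative ODE, appears in the work of Cazenave, Han and Naumkin~\cite{CHN} on the large-time behavior for $\frac2{N+2}<\alpha<\frac2N$.

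Three further ingredients are needed. First, $A$ is infinitely flat on $K$, and we correct the ansatz to infinite order by iterating on a potential in the ODE. Second, the ansatz must dominate the remainder as $|x|\to\infty$, although it decays faster than any power when $K$ is compact. We therefore estimate the remainder uniformly over a family of functions $A$, and only afterwards choose the growth of $A$. Third, in suitable time-dependent norms, the growth exponent of the remainder as $t\to-\infty$ does not depend on the number of derivatives. By interpolation, this allows us to treat all $\alpha>0$ and all $\mu$.

Section~\ref{sNot} contains the change of variables and two interpolation inequalities. The ansatz is built in Section~\ref{sAns} and the exact solution in Section~\ref{sSol}. Theorem~\ref{main} is deduced in Section~\ref{sProof}.

\section{Notation and preliminary estimates}\label{sNot}

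We write $f(z)=|z|^\alpha z$, $\jx=(1+|x|^2)^{1/2}$ and $\Sch=\Sch(\R^N)$. The symbol $\partial^\beta$ always denotes a derivative in the space variables. We fix $\chi\in C^\infty(\R,[0,1])$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{The pseudo-conformal transformation}
Fix $\nu>0$. Given $0<T\le1$, we set, for $0\le s<T$,
\[
\ell(s)=\Bigl(1-\frac sT\Bigr)^{-1},\qquad h=\ell^{2-\nu},\qquad H(s)=\int_0^sh=T\int_1^{\ell}z^{-\nu}dz .
\]
Then $\ell'=\ell^2/T$, $T(\ell-1)=s\ell$ and $\ell/s=1/s+\ell/T$. Moreover,
\begin{equation}\label{hH}
2^{-\nu}s\le H\le s\ell,\qquad \frac hH\le\frac\ell s,\qquad \int_0^s\ell^{\frac12}\le2s .
\end{equation}
Indeed, $\ell^{-\nu}\le z^{-\nu}\le1$ gives $s\ell^{1-\nu}\le H\le s\ell$. The bound $H\ge2^{-\nu}s$ follows if $\ell\le2$, and $H\ge2^{-\nu}T$ if $\ell\ge2$. The last integral is $2T(1-\sqrt{1-s/T})$.

We will solve
\begin{equation}\label{eqv}
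\partial_sv+i\Delta v+\lambda hf(v)=0,\qquad 0<s<T .
\end{equation}
For $t<0$, let $s=T|t|/(T+|t|)$, so that $\ell=1+|t|/T$, and let
\begin{equation}\label{pc}
u(t,x)=\ell^{-\frac N2}e^{-i\frac{|x|^2}{4T\ell}}\,v\Bigl(s,\frac x\ell\Bigr).
\end{equation}
Direct calculation gives $\partial_tu-i\Delta u=-\ell^{-\frac N2-2}e^{-i\frac{|x|^2}{4T\ell}}(\partial_sv+i\Delta v)$. Thus, if $\nu=N\alpha/2$ and $v$ solves~\eqref{eqv}, then $u$ solves~\eqref{NLS} on $(-\infty,0)$.

\subsection{Interpolation inequalities}
We use two standard consequences of the Gagliardo--Nirenberg inequalities~\cite{Ni}. If $\mathcal C$ is a unit cube, $w$ is a smooth scalar or vector function on $\overline{\mathcal C}$ and $|\beta_1|+\dots+|\beta_k|\le n$, then
\begin{equation}\label{GN}
\bigl\|\,|\partial^{\beta_1}w|\cdots|\partial^{\beta_k}w|\,\bigr\|_{L^2(\mathcal C)}\le C_{k,n}\|w\|_{L^\infty(\mathcal C)}^{k-1}\|w\|_{H^n(\mathcal C)} .
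\end{equation}
On $\R^N$, for $d\ge1$ and $|\beta|\le d$,
\begin{equation}\label{LK}
\|\partial^\beta w\|_{L^\infty}\le C_d\|w\|_{L^\infty}^{1-\frac{|\beta|}d}\max_{|\beta'|=d}\|\partial^{\beta'}w\|_{L^\infty}^{\frac{|\beta|}d}.
\end{equation}

\section{The blow-up ansatz}\label{sAns}

Let $K$ be nonempty and closed. We fix $Z\in C^\infty(\R^N,[0,1])$ whose zero set is $K$, such that $Z\in\Sch$ if $K$ is unbounded and $Z=1$ outside a ball if $K$ is compact. (Cover $\R^N\setminus K$ by countably many balls contained in it, and sum the corresponding bump functions with small coefficients. In the compact case, glue the result to the constant $1$.) In both cases $\nabla Z\in\Sch$.

A sequence $(c_n)_{n\ge1}$ is called \emph{admissible} if $0\le c_n\le e^{-n^2}$ for all $n$ and, when $K$ is unbounded, $c_n=0$ for all $n$. For such a sequence we set
\begin{equation}\label{defA}
P=1+\sum_{n\ge1}c_n\jx^n,\qquad A=P^\alpha e^{-1/Z},
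\end{equation}
with $A=0$ on $K$. The function $A$ is smooth, positive off $K$, and vanishes to infinite order on $K$. The first ansatz is
\[
V_0=W^{-\lambda/\alpha},\qquad W=A(x)+\alpha H(s).
\]
It solves $\partial_sV_0+\lambda hf(V_0)=0$.

\smallskip
\emph{In Sections~\ref{sAns} and~\ref{sSol}, constants may depend on $N,\alpha,\mu,\nu,Z$ and on indices such as $\beta,\delta,m,n$. They never depend on $s$, $x$, $T$ or the admissible sequence $(c_n)$.}

\subsection{Estimates of $W$}

\begin{lem}\label{lemW}
We have $C^{-1}s\le W\le C\ell P^\alpha$. For all $\beta\ne0$ and $\delta>0$,
\begin{align}
|\partial^\beta A|&\le C\jx^{-\frac{|\beta|}2}Z^{-2|\beta|}A\quad\text{on }\R^N\setminus K,\label{estA}\\
|\partial^\beta W|&\le Cs^{-\delta}\jx^{-\frac{|\beta|}2}W\quad\text{on }(0,T)\times\R^N.\label{estW}
\end{align}
\end{lem}

\begin{proof}
The first claim follows from~\eqref{hH}. We have $|\partial^\beta\jx^n|\le C_\beta n^{|\beta|}\jx^{n-|\beta|}$ for all $n\ge1$, and $c_n\jx^n\le e^{-n^2/2}$ when $n>2\log\jx$. Splitting the series at this index, we get
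\[
|\partial^\beta P|\le C\jx^{-|\beta|}(1+\log\jx)^{|\beta|}P\le C\jx^{-\frac{|\beta|}2}P .
\]
By Fa\`a di Bruno's formula, $P^\alpha$ satisfies the same final bound, and $|\partial^\beta e^{-1/Z}|\le C\jx^{-|\beta|/2}Z^{-2|\beta|}e^{-1/Z}$. This proves~\eqref{estA}.

Estimate~\eqref{estW} is trivial on $K$, and follows from~\eqref{estA} where $Z^{2|\beta|}\ge s^\delta$. At the remaining points $Z<1$. Hence $P\le C$ there, because either $x$ lies in a fixed ball or $P=1$. Therefore $Z^{-2|\beta|}A\le CZ^{2|\beta|/\delta}\le Cs\le CW$, and we conclude by~\eqref{estA} again.
\end{proof}

Let $q=s/\jx$, so that $q\le1$. Consider a function $F$ on $(0,T)\times\R^N$, which may depend on $T$ and $(c_n)$, and whose space derivatives of all orders are continuous in $(s,x)$. For an integer $j\ge0$, we write $F\in\Gamma^j$ if
\[
|\partial^\beta F|\le C_{\beta,\delta}\,s^{-\delta}\jx^{-\frac{|\beta|}2}q^j\quad\text{for all }\beta\text{ and all }\delta>0,
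\]
with constants independent of $T$ and $(c_n)$. We write $F\in\Lambda^j$ if $\jx F\in\Gamma^j$. These classes decrease with $j$ and obey the following rules.
\begin{enumerate}[{\rm (a)}]
\item $\Gamma^j\cdot\Gamma^k\subset\Gamma^{j+k}$. If $F\in\Gamma^1$, then $|\partial^\beta F|\le Cs^{1/2}$ for all $\beta$.
\item If $F\in\Gamma^j$, then $\jx^{1/2}\nabla F\in\Gamma^j$ and $\Delta F\in\Lambda^j$. Moreover, $\jx^{1/2}\nabla\log W\in\Gamma^0$ and $\Delta\log W\in\Lambda^0$.
\item If $F\in\Lambda^j$, then $\int_0^sF\in\Gamma^{j+1}$.
\item If $F\in\Gamma^j$ and $j\ge1$, then $W^{-1}\int_0^shF\in\Gamma^j$.
\item If $F,G\in\Gamma^0$, $|F|+|G|\le C$ and $F-G\in\Gamma^j$, then $e^F-e^G\in\Gamma^j$. If moreover $F,G\ge C^{-1}$, then $\log F-\log G\in\Gamma^j$.
\end{enumerate}
Rules (a), (b) and (c) follow from the definition, \eqref{estW}, and the formulas of Leibniz and Fa\`a di Bruno. For (d), we may assume $\delta<1$. Then $s^{j-\delta}$ is increasing, so that $|\partial^\beta\int_0^shF|\le CHs^{-\delta}\jx^{-|\beta|/2}q^j$, and we conclude using~\eqref{estW} and $\alpha H\le W$. For (e), write $\varphi(F)-\varphi(G)=(F-G)\int_0^1\varphi'(G+\tau(F-G))\,d\tau$ with $\varphi=\exp$ or $\log$, and note that the integral belongs to $\Gamma^0$.

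\subsection{The refined blow-up ansatz}
Given a complex potential $Q(s,x)$ that is integrable near $s=0$, we define
\begin{equation}\label{defVQ}
I_Q=\int_0^sQ,\qquad W_Q=A+\alpha\int_0^sh\,e^{\alpha\Im I_Q},\qquad V_Q=e^{-iI_Q}W_Q^{-\lambda/\alpha}.
\end{equation}
For $Q=0$ we recover $W$ and $V_0$. Since $|V_Q|^\alpha=e^{\alpha\Im I_Q}/W_Q$, we have
\begin{equation}\label{odeQ}
\partial_sV_Q+iQV_Q+\lambda hf(V_Q)=0 .
\end{equation}
So $V_Q$ solves~\eqref{eqv} exactly when $Q$ is a fixed point of the map
\[
\MM(Q)=\Delta V_Q/V_Q .
\]
We also write $V_Q=V_0e^{\Psi_Q}$, where $\Psi_Q=-iI_Q-\frac\lambda\alpha\log(W_Q/W)$.

\begin{lem}\label{lemM}
If $Q\in\Lambda^0$, then $I_Q$, $\Psi_Q$ and $W_Q/W-1$ belong to $\Gamma^1$, $C^{-1}\le W_Q/W\le C$, and $\MM(Q)\in\Lambda^0$. If also $Q'\in\Lambda^0$ and $Q-Q'\in\Lambda^j$, then $\MM(Q)-\MM(Q')\in\Lambda^{j+1}$.
\end{lem}

\begin{proof}
By (c), $I_Q,I_{Q'}\in\Gamma^1$ and $I_Q-I_{Q'}\in\Gamma^{j+1}$. In particular $I_Q$ and $I_{Q'}$ are bounded, so $W_Q/W$ and $W_{Q'}/W$ lie between two positive constants. By (e) and (d),
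\[
\frac{W_Q-W_{Q'}}W=\frac\alpha W\int_0^sh\,\bigl(e^{\alpha\Im I_Q}-e^{\alpha\Im I_{Q'}}\bigr)\in\Gamma^{j+1}.
\]
The case $Q'=0$, $j=0$ gives $W_Q/W-1\in\Gamma^1$. Using (e) again, we obtain $\Psi_Q\in\Gamma^1$ and $\Psi_Q-\Psi_{Q'}\in\Gamma^{j+1}$. With $\psi_Q=-\frac\lambda\alpha\log W+\Psi_Q$, we have
\begin{gather*}
\MM(Q)=\Delta\psi_Q+\nabla\psi_Q\cdot\nabla\psi_Q,\\
\MM(Q)-\MM(Q')=\Delta(\Psi_Q-\Psi_{Q'})+\nabla(\psi_Q+\psi_{Q'})\cdot\nabla(\Psi_Q-\Psi_{Q'}),
\end{gather*}
and the result follows from (a) and (b).
\end{proof}

\begin{lem}\label{lemV}
There exists $Q\in\Lambda^0$ such that $R:=\MM(Q)-Q$ belongs to $\Lambda^j$ for every $j$. The function $V=V_Q$ and the error $\Err=\partial_sV+i\Delta V+\lambda hf(V)$ satisfy
\begin{gather}
|V|\le Cs^{-\frac1\alpha},\qquad h|V|^\alpha\le C\frac\ell s,\qquad |V|^{-1}\le C\ell^{\frac1\alpha}P,\label{V1}\\
|\partial^\beta\log V|\le Cs^{-\delta}\quad(\beta\ne0),\qquad |\partial^\beta F|\le Cs^{-\delta}|F|\quad\text{for }F\in\{V,V^{-1},f(V)\},\label{V2}\\
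|\partial^\beta\Err|\le Cq^n,\label{V3}
\end{gather}
for all $\beta$, $\delta>0$ and $n\ge0$, where $\log V=\psi_Q$.
\end{lem}

\begin{proof}
Let $Q_0=0$ and $Q_{j+1}=\MM(Q_j)$. By Lemma~\ref{lemM}, $F_j=Q_{j+1}-Q_j\in\Lambda^j$. We sum these terms by Borel's method. We have $|\partial^\beta\chi(q/\theta)|\le C_\beta\jx^{-|\beta|}$ uniformly in $\theta>0$, and $q\le2\theta$ on the support of $\chi(q/\theta)$. Hence there are $\theta_j\downarrow0$, independent of $T$ and $(c_n)$, such that $\chi_j=\chi(q/\theta_j)$ satisfies
\begin{equation}\label{borel}
|\partial^\beta(\chi_jF_j)|\le2^{-j}s^{-\frac1j}\jx^{-1-\frac{|\beta|}2}q^{j-1}\quad\text{for }j\ge1,\ |\beta|\le j .
\end{equation}
Set $Q=F_0+\sum_{j\ge1}\chi_jF_j$; this sum is locally finite. For $k\ge1$,
\[
Q-Q_k=\sum_{1\le j<k}(\chi_j-1)F_j+\sum_{j\ge k}\chi_jF_j .
\]
The first sum is in $\Lambda^k$, because $q\ge\theta_j$ on the support of $\chi_j-1$. Each term of the second sum is in $\Lambda^k$ and, for given $\beta$ and $\delta$, the terms with $j>\max\{k,|\beta|,1/\delta\}$ are summed by~\eqref{borel}. Thus $Q-Q_k\in\Lambda^k$, and in particular $Q\in\Lambda^0$. By Lemma~\ref{lemM},
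\[
R=\bigl(\MM(Q)-\MM(Q_k)\bigr)+(Q_{k+1}-Q)\in\Lambda^{k+1}\quad\text{for all }k\ge1 .
\]
Since $\Psi_Q\in\Gamma^1$, $|V|$ is comparable to $W^{-1/\alpha}$. So~\eqref{V1} and~\eqref{V2} follow from~\eqref{hH} and Lemma~\ref{lemW}. Finally, $\Err=iRV$ by~\eqref{odeQ}, which gives~\eqref{V3}.
\end{proof}

\section{Construction and estimates of the solution}\label{sSol}

The aim of this section is the following result.

\begin{prop}\label{propv}
There exist an admissible sequence $(c_n)$, with all $c_n>0$ if $K$ is compact, and $T_0\in(0,1]$ with the following property. For $0<T\le T_0$, equation~\eqref{eqv} has a solution $v=V_0(1+\omega)\in C^\infty((0,T)\times\R^N)$ such that
\begin{equation}\label{omega}
|\omega|\le\tfrac12,\qquad |\partial^\beta\omega|\le C_\beta\,s^{\frac12}\ell^{|\beta|}\quad\text{for all }\beta .
\end{equation}
\end{prop}

With $Q$, $R$, $V$, $\Err$ given by Lemma~\ref{lemV}, we look for $v=V+\eps$, that is,
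\begin{equation}\label{eqeps}
\partial_s\eps+i\Delta\eps=-\NL(\eps)-\Err,\qquad \NL(w)=\lambda h\bigl(f(V+w)-f(V)\bigr).
\end{equation}

\subsection{Weighted estimates}
We set
\[
\gamma=\frac1{12},\qquad \rho(s)=\Bigl(\frac s\ell\Bigr)^\gamma\le1,\qquad a(s)=\frac1s+\frac{\ell^{1-\gamma/2}}T\ge1 .
\]
Since $\rho'/\rho=\gamma(1/s-\ell/T)$ and $a\ge\ell^{1-\gamma/2}/s$, we have
\begin{equation}\label{rates}
\frac{\rho'}\rho\le a,\qquad \frac1\rho\le a,\qquad \frac\ell s\,\rho^{\frac12}\le a .
\end{equation}
Let $D=\rho\nabla$ and $D^\beta=\rho^{|\beta|}\partial^\beta$. We use the following quantities, which depend on $s$:
\[
\|w\|_m^2=\sum_{|\beta|\le m}\|\jx^{m-|\beta|}D^\beta w\|_{L^2}^2,\qquad
[w]=\Bigl\|\frac wV\Bigr\|_{L^\infty}+\rho^{\frac12}\Bigl\|\nabla\frac wV\Bigr\|_{L^\infty}.
\]

\begin{lem}\label{lemE}
There exist a constant $L$, independent of $m$, and constants $\kappa_m>0$ such that the following hold for all $m\ge0$.
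\begin{enumerate}[{\rm (i)}]
\item If $w\in C^1((0,T),\Sch)$ and $\partial_sw+i\Delta w=F$, then
\begin{equation}\label{lin}
\frac12\frac d{ds}\|w\|_m^2\le\kappa_ma\|w\|_m^2+\|F\|_m\|w\|_m .
\end{equation}
\item If $w\in\Sch$ and $[w]\le\frac12$, then $\NL(w)\in\Sch$ and
\begin{equation}\label{nonlin}
\|\NL(w)\|_m\le\Bigl(L\frac\ell T+\kappa_ma\Bigr)\|w\|_m .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) By~\eqref{rates}, differentiating the powers of $\rho$ contributes at most $ma\|w\|_m^2$. Let $g=D^\beta w$ and $k=m-|\beta|$. The contribution of the Laplacian vanishes if $k=0$. Otherwise, integration by parts gives
\[
\Bigl|\Re\int i\jx^{2k}\,\overline g\,\Delta g\Bigr|\le\frac{2k}\rho\|\jx^{k-1}Dg\|_{L^2}\|\jx^kg\|_{L^2}\le C_ma\|w\|_m^2 .
\]

(ii) Let $\eta=w/V$ and $G(z)=f(1+z)-1$, so that $\NL(w)=\lambda hf(V)G(\eta)$. The function $G$ is smooth in the real sense near the disc $\{|z|\le\frac12\}$, and $G(0)=0$. Let $L_0$ be the maximum of the norm of its differential on this disc. By~\eqref{V2} with $\delta=\gamma/2$,
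\[
|D^\beta F|\le C\rho^{\frac12}|F|\quad\text{for }\beta\ne0,\ F\in\{V^{-1},f(V)\}.
\]
The formulas of Leibniz and Fa\`a di Bruno therefore give, for $|\beta|\le m$,
\begin{gather}
|V|\,|D^\beta\eta|\le|D^\beta w|+C_m\rho^{\frac12}\sum_{|\beta'|<|\beta|}|D^{\beta'}w|,\label{n1}\\
|D^\beta(f(V)G(\eta))|\le|V|^{\alpha+1}\Bigl(L_0|D^\beta\eta|+C_m\rho^{\frac12}\sum_{|\beta'|<|\beta|}|D^{\beta'}\eta|+C_m\Pi_\beta\Bigr).\label{n2}
\end{gather}
Here $\Pi_\beta$ is the sum of the products $|D^{\beta_1}\eta|\cdots|D^{\beta_k}\eta|$ with $k\ge2$, all $\beta_i\ne0$, and $\sum|\beta_i|\le|\beta|$.

Tile $\R^N$ by cubes $\mathcal C$ of side $\rho$. We rescale each of them to unit size and apply~\eqref{GN} to $D\eta$, with $n=|\beta|-1$. Since $\|D\eta\|_{L^\infty}\le\rho^{1/2}\le1$, we find
\[
\|\Pi_\beta\|_{L^2(\mathcal C)}\le C_m\rho^{\frac12}\sum_{|\beta'|\le|\beta|}\|D^{\beta'}\eta\|_{L^2(\mathcal C)} .
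\]
As $|D\log V|\le C$, the maximum and the minimum of $\jx^{m-|\beta|}|V|$ on $\mathcal C$ have ratio at most $C_m$. Summing squares over the cubes and using~\eqref{n1}, we obtain
\[
\|\jx^{m-|\beta|}V\Pi_\beta\|_{L^2}\le C_m\rho^{\frac12}\|w\|_m .
\]
Together with~\eqref{n1}, \eqref{n2} and~\eqref{V1}, this yields
\[
\|\NL(w)\|_m\le|\lambda|\,h\|V\|_{L^\infty}^\alpha(L_0+C_m\rho^{\frac12})\|w\|_m\le\frac\ell s(L+C_m\rho^{\frac12})\|w\|_m ,
\]
with $L$ independent of $m$. Estimate~\eqref{nonlin} follows from $\ell/s=1/s+\ell/T$ and~\eqref{rates}.
\end{proof}

\subsection{Choice of the sequence $(c_n)$}
Let $\sigma_m=m+2\kappa_m+1$. By~\eqref{V3}, there are constants $B_m>0$ such that $\|\Err\|_m\le B_ms^{\sigma_m}$. Define
\[
\Theta_m(s)=B_ms^{\sigma_m}\ell^L\exp\Bigl(\frac{2\sigma_m}\gamma\bigl(1-\ell^{-\gamma/2}\bigr)\Bigr).
\]
Then
\begin{equation}\label{Theta}
\frac{\Theta_m'}{\Theta_m}=L\frac\ell T+\sigma_ma,\qquad \|\Err\|_m\le\Theta_m\le C_ms^{m+1}\ell^L .
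\end{equation}
Let $\BB$ be the set of $\eps\in C((0,T),L^2(\R^N))$ such that $\|\eps(s)\|_m\le\Theta_m(s)$ for all $m\ge0$ and $0<s<T$. The essential point is that $\BB$ does not depend on $(c_n)$.

Let $\eps\in\BB$, $n\ge1$ and $|\beta|\le n$. The embedding $H^N\hookrightarrow L^\infty$ and~\eqref{Theta} with $m=2n+N$ give
\begin{equation}\label{sup}
\|\jx^n\partial^\beta\eps\|_{L^\infty}\le C_n\rho^{-|\beta|-N}\|\eps\|_{m}\le M_ns^n\ell^{L+\gamma(|\beta|+N)},
\end{equation}
where $M_n\ge1$ is independent of $T$ and $(c_n)$. We now fix
\[
c_n=e^{-n^2}/M_{n+1}\ \text{ if $K$ is compact},\qquad c_n=0\ \text{ otherwise}.
\]
Given $\beta$ and an integer $k\ge1$, let $n_0=\max\{|\beta|,k\}$ and expand $\jx P=\jx+\sum c_n\jx^{n+1}$. We apply~\eqref{sup} with index $n_0$ to the powers $\jx^j$ with $j\le n_0$, and with index $j$ to the others. This gives $\|\jx P\partial^\beta\eps\|_{L^\infty}\le C_{\beta,k}s^k\ell^{L+\gamma(|\beta|+N)}$. By~\eqref{V1} and~\eqref{V2}, it follows that $\eta=\eps/V$ satisfies
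\begin{equation}\label{eta1}
\|\jx\partial^\beta\eta(s)\|_{L^\infty}\le C_{\beta,k}\,s^k\ell^{L_1+\gamma|\beta|}\quad\text{for all }\beta,\ k,
\end{equation}
where $L_1=L+\gamma N+1/\alpha$ is independent of $\beta$ and $k$.

\subsection{Proof of Proposition~\ref{propv}}
\emph{Step 1. A truncated equation.}
Let $X=C((0,T),L^2(\R^N))$, a Fr\'echet space for uniform convergence on compact subintervals. The set $\BB$ contains $0$, is convex, and is closed in $X$ by weak lower semicontinuity of the norms. Bounded subsets of $\Sch$ are relatively compact, so on such sets pointwise convergence, convergence in $L^2$ and convergence in $\Sch$ are equivalent. This and the spatial decay in~\eqref{eta1} show that $[\eps(s)]$ is finite, and is continuous both in $s$ and in $\eps\in\BB$.

For $\eps\in\BB$, set
\[
F_\eps=\chi(4[\eps])\NL(\eps)+\Err,\qquad \Phi(\eps)(s)=-\int_0^se^{-i(s-s')\Delta}F_\eps(s')\,ds' .
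\]
The cutoff vanishes unless $[\eps]\le\frac12$. Hence~\eqref{nonlin} and~\eqref{Theta} give
\begin{equation}\label{Feps}
\|F_\eps\|_m\le b_m\Theta_m,\qquad b_m=L\frac\ell T+(\kappa_m+1)a .
\end{equation}
Thus $F_\eps\in C((0,T),\Sch)$. As $m$ is arbitrary, every Schwartz seminorm of $F_\eps(s)$ is $O(s^k)$ for all $k$ when $s\to0$. Therefore $w=\Phi(\eps)$ belongs to $C^1((0,T),\Sch)$ and vanishes at $s=0$ in the same sense. In particular, $\phi=\|w\|_m/\Theta_m\to0$ as $s\to0$. Wherever $\phi>0$, estimates~\eqref{lin}, \eqref{Theta} and~\eqref{Feps} imply
\[
\phi'\le b_m-\Bigl(L\frac\ell T+(\sigma_m-\kappa_m)a\Bigr)\phi\le b_m(1-\phi).
\]
So $\phi\le1$, and $\Phi$ maps $\BB$ into itself.

If $\eps_j\to\eps$ in $\BB$, then $F_{\eps_j}(s)\to F_\eps(s)$ in $L^2$ for each $s$. By~\eqref{Feps} and dominated convergence, $\Phi$ is continuous. On each compact subinterval of $(0,T)$, the functions in $\Phi(\BB)$ are bounded in $\Sch$ and, by the equation, uniformly Lipschitz in $L^2$. By Ascoli's theorem, $\Phi(\BB)$ is relatively compact in $X$. The Schauder--Tychonoff theorem, applied on the closed convex hull of $\Phi(\BB)$, provides a fixed point $\eps\in\BB$.

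\smallskip
\emph{Step 2. The truncation is inactive.}
Let $\eta=\eps/V$ and $v=V(1+\eta)$. By~\eqref{eta1}, $[\eps(s)]\to0$ as $s\to0$. Let $S\in(0,T]$ be the largest number such that $[\eps]\le\frac14$ on $(0,S)$. On this interval $\eps$ solves~\eqref{eqeps}, so $v$ solves~\eqref{eqv}, and $v$ does not vanish.

Given $\beta$, choose an integer $d\ge\max\{|\beta|,L_1/\gamma\}$. Interpolating by~\eqref{LK} between $|\eta|\le\frac14$ and~\eqref{eta1} with $k=d$, we get
\begin{equation}\label{eta2}
\|\partial^\beta\eta\|_{L^\infty}\le C\bigl(s^d\ell^{L_1+\gamma d}\bigr)^{\frac{|\beta|}d}\le C(s\ell^{2\gamma})^{|\beta|},\qquad 0<s<S .
\end{equation}
The potential $\widetilde Q=\Delta v/v$ satisfies
\[
\widetilde Q-Q=R+\frac{\Delta\eta+2\nabla\log V\cdot\nabla\eta}{1+\eta}.
\]
By~\eqref{eta2}, \eqref{V2} and $R\in\Lambda^1$, this function and its gradient are bounded by $C\ell^{6\gamma}=C\ell^{1/2}$. In view of~\eqref{hH}, $J=I_{\widetilde Q}-I_Q$ satisfies
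\begin{equation}\label{J}
|J|+|\nabla J|\le Cs .
\end{equation}

We claim that $v=V_{\widetilde Q}$ on $(0,S)$. Indeed, $\tilde v=e^{iI_{\widetilde Q}}v$ solves $\partial_s\tilde v=-\lambda he^{\alpha\Im I_{\widetilde Q}}f(\tilde v)$, so that $\partial_s|\tilde v|^{-\alpha}=\partial_sW_{\widetilde Q}$. As $s\to0$, we have $\tilde v/V_0\to1$ and $W_{\widetilde Q}/W\to1$. Hence $|\tilde v|^{-\alpha}=W_{\widetilde Q}$. It follows that $\tilde v\,W_{\widetilde Q}^{\lambda/\alpha}$ is independent of $s$, and its limit at $s=0$ is $1$. This proves the claim.

Dividing by $V=V_Q$, we obtain
\[
1+\eta=e^{-iJ}(1+Y)^{-\lambda/\alpha},\qquad
Y=\frac\alpha{W_Q}\int_0^sh\,e^{\alpha\Im I_Q}\bigl(e^{\alpha\Im J}-1\bigr).
\]
By~\eqref{J} and $I_Q\in\Gamma^1$, the integral and its gradient are bounded by $CsH$. By Lemmas~\ref{lemW} and~\ref{lemM}, $H\le CW_Q$ and $|\nabla W_Q|\le Cs^{-\gamma/2}W_Q$. Thus $|Y|+\rho^{1/2}|\nabla Y|\le Cs$. Moreover, $1+Y=W_{\widetilde Q}/W_Q\ge C^{-1}$. We conclude that
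\begin{equation}\label{close}
[\eps(s)]\le C_*s,\qquad 0<s<S,
\end{equation}
with $C_*$ independent of $T$. If $T\le1/(8C_*)$, the continuity of $[\eps(s)]$ forces $S=T$.

\smallskip
\emph{Step 3. Conclusion.}
All space derivatives of $v$ are continuous and $v$ does not vanish, so~\eqref{eqv} shows inductively that $v\in C^\infty((0,T)\times\R^N)$. We have $1+\omega=e^{\Psi_Q}(1+\eta)$ and $e^{\Psi_Q}-1\in\Gamma^1$. Hence the second estimate in~\eqref{omega} follows from rule (a), \eqref{eta2} and~\eqref{close}. The first one then holds if $T_0$ is small enough. \qed

\section{Proof of Theorem~\ref{main}}\label{sProof}

Take $\nu=N\alpha/2$ and $T=T_0$. Let $v$ be given by Proposition~\ref{propv} and define $u$ by~\eqref{pc}. From now on, constants may depend on $T$ and $(c_n)$. The function $u$ is a smooth, nowhere vanishing solution of~\eqref{NLS} on $(-\infty,0)\times\R^N$. With $y=x/\ell$,
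\begin{equation}\label{modu}
|u(t,x)|=\ell^{-\frac N2}\bigl(A(y)+\alpha H(s)\bigr)^{-\frac1\alpha}|1+\omega(s,y)| .
\end{equation}
Since $H$ increases with $|t|$, $u$ is bounded on $(-\infty,t]\times\R^N$ for each $t<0$.

\emph{Proof of (i).} As $t\uparrow0$, we have $\ell=1+O(|t|)$, and both $s$ and $H$ equal $|t|(1+O(|t|))$. As $\min A=0$, the first part of~\eqref{rate} follows from~\eqref{modu} and~\eqref{omega}. Let $x_0\in K$ and $k\ge2$. If $|x-x_0|\le|t|^{2/k}$, then $|y-x_0|\le C|t|^{2/k}$. Since $A$ is flat at $x_0$, this implies $A(y)\le Ct^2$. Hence $(-\alpha t)^{1/\alpha}|u(t,x)|\to1$ uniformly on this shrinking ball. This gives the second part of~\eqref{rate} and, for small $|t|$,
\[
C^{-1}|t|^{-\frac1\alpha+\frac{2N}{kp}}\le\|u(t)\|_{L^p(|x-x_0|<r)}\le C|t|^{-\frac1\alpha}.
\]
As $k$ is arbitrary, (i) is proved.

\emph{Proof of (ii).} Near a point outside $K$, $V_0$ is smooth and nonzero up to $s=0$. By~\eqref{omega}, all space derivatives of $v$ extend continuously to $s=0$ there, and $v(0,\cdot)=A^{-\lambda/\alpha}\ne0$. Equation~\eqref{eqv} gives the same property for the time derivatives. The change of variables in~\eqref{pc} is smooth up to $t=0$, where $y=x$. Property (ii) follows.

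Suppose now that $K$ is compact. Then $1/P$ decays faster than any power of $|x|$, because all $c_n$ are positive. Fix $s_0,z_0>0$ and consider the region where $s\ge s_0$ or $Z(y)\ge z_0$. In this region $W\ge C^{-1}P^\alpha$, because $Z=1$ outside a ball, and $|\partial^\beta W|\le CW$, by~\eqref{estA} and~\eqref{estW}. With~\eqref{omega}, this gives $|\partial^\beta v|\le C\ell^{|\beta|}W^{-1/\alpha}$. The gradient in $x$ of the phase in~\eqref{pc} is $-y/(2T)$, and $\nabla_x=\ell^{-1}\nabla_y$. Therefore, in this region,
\begin{equation}\label{deru}
|\partial^\beta u(t,x)|\le C\ell^{-\frac N2}\langle y\rangle^{|\beta|}W(s,y)^{-\frac1\alpha}\le C\ell^{-\frac N2}\frac{\langle y\rangle^{|\beta|}}{P(y)} .
\end{equation}
It follows that $u(t)$ is locally bounded in $\Sch$, so $u\in C((-\infty,0),\Sch)$. It also follows that $u$ is bounded in $H^m(\R^N)$ on $(-\infty,t_0]$ for each $t_0<0$.

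\emph{Proof of (iii).} Let $\zeta\in C_c^\infty(U)$ be equal to $1$ near $K$. By Poincar\'e's inequality,
\[
\|\zeta u(t)\|_{L^2}\le C\|\nabla u(t)\|_{L^2(U)}+C\|u(t)\nabla\zeta\|_{L^2}.
\]
As $t\uparrow0$, the left-hand side tends to $\infty$ by (i), and the last term stays bounded by (ii).

\emph{Proof of (iv).} The set $\Omega$ is at positive distance from $K$. For small $|t|$, so is $\Omega/\ell$, uniformly in $t$. Hence $Z(y)\ge z_0$ for $x\in\Omega$, with some $z_0>0$, and~\eqref{deru} applies. The other times were treated above.

\emph{Proof of (v).} If $\alpha\le2/N$, then $\nu\le1$ and $H\to\infty$ as $t\to-\infty$. By~\eqref{deru} and dominated convergence,
\[
\|u(t)\|_{H^m}^2\le C\int\langle y\rangle^{2m}\bigl(A(y)+\alpha H\bigr)^{-\frac2\alpha}dy\longrightarrow0 .
\]
This ends the proof of Theorem~\ref{main}. \qed

\begin{rem}\label{final}
We close with a variant and a limitation.
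\begin{enumerate}[{\rm (i)}]
\item Proposition~\ref{propv} also applies with $\nu=2$, that is, $h=1$ and $H=s$. Then $u(t,x)=v(-t,x)$ solves~\eqref{NLS} on $(-T,0)$, and
\[
u(t,x)=(-\alpha t+A(x))^{-\lambda/\alpha}\bigl(1+O(|t|^{\frac12})\bigr)
\]
uniformly on $\R^N$. This solution has no quadratic phase. For each $t$, all its space derivatives are bounded on $\R^N$, even if $K$ is unbounded.

\item One cannot require finite mass in Theorem~\ref{main} for every closed set. Indeed, let $u$ be a solution with values in $L^2\cap L^\infty$ that satisfies~\eqref{rate}. Near $t=0$,
\[
\frac d{dt}\|u\|_{L^2}^2=2\int|u|^{\alpha+2}\le\frac{2+C|t|^{1/2}}{\alpha|t|}\|u\|_{L^2}^2 ,
\]
so $|t|^{2/\alpha}\|u(t)\|_{L^2}^2$ is bounded. By Fatou's lemma, $K$ has finite measure. We do not know whether a solution with values in $\Sch$ can blow up on an unbounded set by some other mechanism.
\end{enumerate}
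\end{rem}

\end{document}
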